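\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Msec}{\mathfrak{M}_{\mathrm{sec}\geq0}}
\newcommand{\Mric}{\mathfrak{M}_{\mathrm{Ric}>0}}
\newcommand{\Rscal}{\mathfrak{R}_{\mathrm{scal}>0}}

\begin{document}

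\title[Moduli spaces of $S^2\times S^3$ quotients by gluing]{A gluing argument for moduli spaces of nonnegatively curved metrics on quotients of $S^2\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Goodman and Wermelinger: on each orientable non-spin quotient of $S^2\times S^3$ by a free involution, the moduli spaces of metrics with nonnegative sectional curvature and with positive Ricci curvature have infinitely many path components. The proof rests on one integer, read off from the fixed points of an involution on a bounding $6$-manifold. Its residue modulo $16$ determines the diffeomorphism type, and the integer itself separates components. No $\eta$ invariant and no cobordism class is computed.
\end{abstract}

\maketitle

\section{Introduction}

A closed manifold may carry nonnegatively curved metrics which cannot be deformed into one another, even after a change of coordinates. This is recorded by the moduli space
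\[\Msec(M)=\mathfrak{R}_{\mathrm{sec}\geq0}(M)/\Diff(M),\]
the quotient of the space of such metrics, in the smooth topology, by the pullback action of the diffeomorphism group. The spaces $\Mric(M)$ and $\Rscal(M)$ are defined in the same manner for the other curvature conditions.

The first closed manifolds with finite fundamental group for which these moduli spaces were shown to have infinitely many components had dimension $4k+3$; see for instance \cite{KS93,DKT18}. Dimension five was reached by Dessai and Gonz\'alez-\'Alvaro \cite{DGA21}, who treated homotopy $\R P^5$'s. Goodman \cite{Go20} then studied $\Mric$ for circle bundles over $4$-manifolds, and Wermelinger \cite{We20} studied both spaces for Brieskorn quotients covered by $S^2\times S^3$. These works led to the following result of Goodman and Wermelinger \cite{GW22}, for which we give a simpler proof.

\begin{main}\label{main}
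Suppose that $M$ is an orientable $5$-manifold which is not spin, has fundamental group $\Z_2$, and is universally covered by $S^2\times S^3$. Then each of $\Msec(M)$ and $\Mric(M)$ has infinitely many connected components, and hence infinitely many path components.
\end{main}

The proof in \cite{GW22} involves two separate calculations. The diffeomorphism types of the examples are found from $\mathrm{Pin}^+$ cobordism classes of characteristic submanifolds, by way of \cite{GT98,Go20}. The components are separated by relative $\eta$ invariants of spin$^c$ Dirac operators, evaluated with Donnelly's fixed point theorem for manifolds with boundary.

We replace both calculations by Proposition~\ref{glue}. Each example is $\partial W/\tau$ for an involution $\tau$ of a spin $6$-manifold $W$, and the fixed points of $\tau$ give an integer $\nu(W)$. A diffeomorphism between two examples lets us glue $W_0$ to $W_1$. The Lefschetz formula on the resulting \emph{closed} manifold says that $\pm\nu(W_0)\pm\nu(W_1)$ is $16$ times an index, and this index vanishes if the two metrics are isotopic through metrics of positive scalar curvature. The second fact separates components. The first shows that certain examples are \emph{not} diffeomorphic, and that turns out to be enough. For each action of $\pi_1$ on $\pi_2$ we find five values of $\pm\nu$ modulo $16$, while by Su \cite{Su12} there are only five manifolds. So all the diffeomorphisms we need come from the pigeonhole principle.

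The ingredients have a history. The two families of examples, and the manifolds they bound, are those of \cite{GW22}. Atiyah and Bott \cite[\S9]{AB68} distinguished involutions on Brieskorn spheres by gluing and applying the Lefschetz formula. Gluing along an isotopy of positive scalar curvature metrics goes back to Gromov and Lawson \cite{GL83} and Carr \cite{Ca88}. The metric on the Milnor fibre follows \cite[\S5]{DGA21}, which builds on Cheeger \cite{Ch73} and Lawson and Yau \cite{LY74}. Our contribution is the use of one gluing for both purposes, together with the counting argument. As in \cite{GW22}, we quote Su's classification, the metrics of Grove and Ziller \cite{GZ00}, and a theorem of B\"ohm and Wilking \cite{BW07}. We use no result from \cite{GW22,DGA21,Go20,We20}.

In Section~\ref{prelim} we define $\nu$ and prove the gluing statement. Section~\ref{families} constructs the examples, and Section~\ref{types} carries out the count. In Section~\ref{moduli} we pass to the moduli spaces by a conformal change, which makes Ebin's slice theorem unnecessary, and prove Theorem~\ref{main}.

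\section{Preliminaries}\label{prelim}

\subsection{Diffeomorphism Classification}

From Su's classification of free involutions on $S^2\times S^3$ we need only the number of entries.

\begin{thm}[\cite{Su12}]\label{su}
The manifolds satisfying the hypotheses of Theorem~\ref{main} fall into five diffeomorphism types on which $\pi_1$ acts trivially on $\pi_2$, and five on which it acts nontrivially.
\end{thm}

\subsection{The Fixed Point Invariant}

Let $W$ be a compact simply connected spin $6$-manifold. Call an involution $\tau$ of $W$ \emph{admissible} if it is free on $\partial W$ and its fixed point set is a nonempty disjoint union of points and orientable $4$-manifolds. Such a $\tau$ preserves the orientation and the unique spin structure, so it has exactly two lifts $\pm\hat\tau$ to the principal $\Spin(6)$ bundle. Over a fixed component of codimension $2k$, the lift acts by a Clifford product $\pm e_1\cdots e_{2k}$, whose square is $(-1)^k$. Here $k$ is $1$ or $3$ and $W$ is connected, so
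\begin{equation}\label{odd}
\hat\tau^2=-1.
\end{equation}

If $W$ is closed, with Dirac operator $D^+$ for a $\tau$ invariant metric, the Lefschetz formula (\cite[\S8]{AB68}, \cite{AS68}, \cite[\S III.14]{LM89}) reads
\begin{equation}\label{lefschetz}
\tr(\hat\tau|\ker D^+)-\tr(\hat\tau|\operatorname{coker}D^+)=\sum_F a(F).
\end{equation}
The sum runs over the fixed components. The term $a(F)$ is independent of the metric and is determined by the orientation, spin structure and lift near $F$. At an isolated fixed point $p$,
\begin{equation}\label{point}
a(p)=\pm\frac i8,
\end{equation}
where the sign records which of the two central elements of $\Spin(6)$ covering $-\mathrm{id}$ gives the action of $\hat\tau$ on the fibre over $p$. For a $4$-dimensional component $B$ whose normal bundle has Euler class $c$,
\begin{equation}\label{four}
a(B)=\pm\frac1{2i}\left\langle\frac{\hat A(B)}{\cosh(c/2)},[B]\right\rangle
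=\pm\frac i{16}\Bigl(\langle c^2,[B]\rangle+\sign(B)\Bigr).
\end{equation}
The second equality uses $\hat A=1-p_1/24$ and $\langle p_1,[B]\rangle=3\sign(B)$.

The numbers $a(F)$ still make sense when $W$ has boundary. Changing the orientation or the lift multiplies all of them by a common sign, so
\[\nu(W)=8\,\Bigl|\sum_Fa(F)\Bigr|\]
depends only on $W$ and $\tau$.

\begin{defn}
A \emph{filling} is a compact simply connected spin $6$-manifold $W$ with $\partial W\cong S^2\times S^3$, together with an admissible involution $\tau$ and a $\tau$ invariant metric which has positive scalar curvature, is a product near $\partial W$, and induces nonnegative sectional curvature on $\partial W$. Its \emph{boundary quotient} is the Riemannian manifold $\partial W/\tau$.
\end{defn}

A boundary quotient has $\sec\geq0$ and $\scal>0$, and it satisfies the hypotheses of Theorem~\ref{main}. Indeed, it is orientable because $\tau$ preserves orientation. A spin structure on it would give a lift of $\tau$ of order two to the unique spin structure of $\partial W$, which \eqref{odd} forbids.

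\begin{prop}\label{glue}
Let $W_0,W_1$ be fillings with boundary quotients $(M_0,g_0)$ and $(M_1,g_1)$, and let $\phi:M_0\to M_1$ be a diffeomorphism. Then:
\begin{enumerate}
\item $\nu(W_0)\equiv\pm\nu(W_1)\bmod 16$.
\item If a path in $\Rscal(M_0)$ joins $g_0$ to $\phi^*g_1$, then $\nu(W_0)=\nu(W_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Lift $\phi$ to an equivariant diffeomorphism $\partial W_0\to\partial W_1$, and use it to form the closed manifold with involution
\[Z=W_0\cup\bigl(\partial W_0\times[0,1]\bigr)\cup W_1.\]
All three pieces are simply connected and spin. By van Kampen's theorem and the Mayer--Vietoris sequence, so is $Z$. The involution is admissible.

By \eqref{odd}, $D^+$ splits into two operators, acting on the $\pm i$ eigenspaces of $\hat\tau$. Let $n_\pm$ be their indices. Since $4$ does not divide $\dim Z$, we have $n_++n_-=\langle\hat A(Z),[Z]\rangle=0$. The left side of \eqref{lefschetz} is therefore $in_+-in_-=2in_+$. Every $a(F)$ is imaginary, so the fixed points in $W_j$ contribute $\pm i\nu(W_j)/8$ to the right side. Hence
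\[\pm\nu(W_0)\pm\nu(W_1)=16\,n_+,\]
which proves (1).

A path as in (2) yields a metric of positive scalar curvature on $M_0\times[0,1]$ which is the product with $g_0$ near one end and with $\phi^*g_1$ near the other \cite[Lemma 3]{GL80}. Its lift joins the metrics of $W_0$ and $W_1$ to form an invariant metric of positive scalar curvature on $Z$. By Lichnerowicz's theorem $Z$ has no harmonic spinors, so $n_+=0$. As $\nu\geq0$, this proves (2).
\end{proof}

\section{Two families of fillings}\label{families}

In both families the metric is the base of a Riemannian submersion. We use O'Neill's formula in two ways. First, nonnegative curvature passes to the base. Second, if $E_1,\dots,E_6$ is an orthonormal basis of a horizontal space, then
\begin{equation}\label{oneill}
\scal_{\text{base}}\geq\sum_{j\neq k}\sec_{\text{total}}(E_j,E_k).
\end{equation}

\subsection{Trivial action of $\pi_1$ on $\pi_2$}

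Let $B_+=\C P^2\#\C P^2$ and $B_-=\C P^2\#\overline{\C P^2}$. Each is the quotient of $S^3\times S^3\subset\C^4$ by a free isometric action of $T^2$ \cite{Ch73}, \cite[\S2]{To02}. Explicitly, $(x,y)\in T^2$ acts by
\[\operatorname{diag}(x,y,xy^{-1},xy)\ \text{ for }B_+,\qquad \operatorname{diag}(x,x,y,xy)\ \text{ for }B_-.\]
For an integer $m\geq0$, let $c=(2m+1,1)$ in the standard basis of $H^2(B_\pm,\Z)$, in which the intersection form is $\operatorname{diag}(1,\pm1)$. As $S^3\times S^3$ is $2$-connected, the disc bundle over $B_\pm$ with Euler class $c$ is associated to a character of $T^2$. We may thus write it as
\[W_\pm(m)=(S^3\times S^3\times D^2)/T^2.\]
Let $\tau$ be the rotation of $D^2$ through the angle $\pi$.

\begin{lem}\label{discs}
For a suitable metric $W_\pm(m)$ is a filling, and $\pi_1$ of its boundary quotient acts trivially on $\pi_2$. Moreover
\[\nu(W_-(m))=2m(m+1),\qquad\nu(W_+(m))=2m(m+1)+2.\]
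\end{lem}

\begin{proof}
Write $W=W_\pm(m)$. It is simply connected, and it is spin because $c\equiv w_2(B_\pm)\bmod2$. Since $c$ is primitive, the homotopy sequence of the circle bundle $\partial W\to B_\pm$ gives $\pi_1(\partial W)=0$ and $\pi_2(\partial W)=\Z$. By Smale's classification of simply connected spin $5$-manifolds \cite{Sm62}, $\partial W\cong S^2\times S^3$. The involution belongs to a circle action, so it acts trivially on $\pi_2(\partial W)$. Its fixed point set is the zero section, and \eqref{four} gives
\[\nu(W)=\tfrac12\bigl((2m+1)^2\pm1+(1\pm1)\bigr),\]
as claimed.

Give the spheres round metrics, and give $D^2$ a rotationally symmetric metric of nonnegative curvature which is cylindrical near its boundary. The quotient metric on $W$ is $\tau$ invariant and is a product near $\partial W$. The boundary is a Riemannian quotient of $S^3\times S^3\times S^1$, so it has $\sec\geq0$. All terms in \eqref{oneill} are nonnegative. If they all vanished, the horizontal space would project with rank at most one to each $S^3$ factor, and its dimension would be at most $1+1+2<6$. Thus $\scal>0$.
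\end{proof}

\subsection{Nontrivial action of $\pi_1$ on $\pi_2$}

Here we need a version of the Lawson--Yau theorem; compare \cite[\S5]{DGA21}. Let $G_t$ denote $\SO(3)$ with the bi-invariant metric of constant curvature $t$. If $\SO(3)$ acts isometrically on $(W,h)$, the \emph{Cheeger deformation} $h_t$ is the metric on $W$ for which
\[(W,h)\times G_t\to W,\qquad(x,A)\mapsto A^{-1}x\]
is a Riemannian submersion.

\begin{lem}\label{cheeger}
Suppose $W^6$ is compact and $\sec_h>0$ on an open set $U$ containing the fixed points of $\SO(3)$. Then $h_t$ has positive scalar curvature for large $t$.
\end{lem}

\begin{proof}
Let $Q$ be the metric of $G_1$, so that $G_t$ has metric $Q/t$. The vertical space at $(x,\mathrm{id})$ consists of the pairs $(X^*,X)$, where $X\in\mathfrak{so}(3)$ and $X^*$ is its action field at $x$. With $E_j=(v_j,\xi_j)$ and norms taken in $G_t$, \eqref{oneill} becomes
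\[\scal_{h_t}(x)\geq\sum_{j\neq k}\Bigl(R_h(v_j,v_k,v_k,v_j)+t\,|\xi_j\wedge\xi_k|^2\Bigr).\]
No nonzero vector $(0,\xi)$ is horizontal, so the $v_j$ are linearly independent. The sum is therefore positive when $x\in U$.

For $x\notin U$, choose a $Q$-orthonormal basis $X_1,X_2,X_3$ for which the $X_j^*$ are orthogonal, with lengths $\lambda_1\geq\lambda_2\geq\lambda_3$. Since $\mathfrak{so}(3)$ has no $2$-dimensional subalgebra, the orbit of $x$ has dimension at least two, so $\lambda_2>0$. By compactness, $\lambda_2\geq\lambda>0$ on all of $W\setminus U$. The vectors $(X_j^*,-t\lambda_j^2X_j)$, $j=1,2$, are horizontal and orthogonal, and their components have squared lengths $\lambda_j^2$ and $t\lambda_j^4$. Take $E_1,E_2$ to be their normalizations. When $t\lambda^2\geq1$, the vectors $\xi_1,\xi_2$ are orthogonal with $|\xi_j|^2\geq\frac12$. Hence $\scal_{h_t}(x)\geq t/2-30\max|\sec_h|$.
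\end{proof}

Now let $d\geq2$ be even, and write points of $\C^4$ as $(z_0,z)$ with $z\in\C^3$. The polynomial $f=z_0^d+z_1^2+z_2^2+z_3^2$ is invariant under the action of $\Or(3)$ on $z$. Let $\tau=-\mathrm{id}\in\Or(3)$, and for small $\epsilon\in(0,1)$ set
\[\Sigma=f^{-1}(0)\cap S^7,\qquad W(d)=f^{-1}(\epsilon)\cap D^8.\]
It is classical that the Milnor fibre $W(d)$ is a compact manifold homotopy equivalent to a wedge of $d-1$ copies of $S^3$ \cite{Mi68,HM68}, and that $\Sigma\cong S^2\times S^3$ \cite[Proposition 7]{GT98}. Since $0$ is a regular value of the invariant map $f|_{S^7}$, there is an $\Or(3)$ equivariant diffeomorphism $\partial W(d)\cong\Sigma$.

\begin{lem}\label{brieskorn}
For a suitable metric $W(d)$ is a filling, and $\pi_1$ of its boundary quotient acts nontrivially on $\pi_2$. Moreover $\nu(W(d))=d$.
\end{lem}

\begin{proof}
Write $W=W(d)$. It is $2$-connected, hence spin. The fixed points of $\tau$ are the $d$ interior points $(z_0,0)$ with $z_0^d=\epsilon$, so $\tau$ is admissible. Its topological Lefschetz number is $d$, so it has trace $1-d$ on $H_3(W)=\Z^{d-1}$, and therefore acts there as $-1$. Since $H_4(W,\partial W)\cong H^2(W)=0$, it also acts as $-1$ on $H_3(\partial W)$. By Poincar\'e duality it acts as $-1$ on $H_2(\partial W)=\pi_2(\partial W)$.

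To prove $\nu(W)=d$ we check that the signs in \eqref{point} all agree. We may use the metric induced from $\C^4$ for this. The normalized gradients of $\operatorname{Re}f$ and $\operatorname{Im}f$ form a $\tau$ invariant orthonormal framing of the normal bundle of $W$. Placing them in front of a tangent frame embeds the oriented frame bundle of $W$ in $W\times\SO(8)$, and its preimage $P\subset W\times\Spin(8)$ is the spin structure. Let $\Spin(2)$ and $\Spin(6)$ be the commuting subgroups corresponding to $\C\times0$ and $0\times\C^3$, and let $\omega\in\Spin(6)$ cover $-\mathrm{id}$. Then $\hat\tau(x,s)=(\tau x,\omega s)$ is a lift of $\tau$ to $P$. At a fixed point $p$ the normal frame is a positive basis of $\C\times0$, so $P_p\subset\Spin(2)\cdot\Spin(6)$. The element $\omega$ commutes with this group. Hence $\hat\tau(p,s)=(p,s\omega)$ with the same $\omega$ for every $p$, as required.

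It remains to find the metric. The group $\U(1)\times\SO(3)$ acts on $\Sigma$ by $(w,A)(z_0,z)=(w^2z_0,w^dAz)$. Its orbits are the level sets of $|z_0|$. The two extreme levels, where $z_0=0$ and where $z$ is a complex multiple of a real vector, have codimension two. The action commutes with $\tau$, and $\tau$ preserves each orbit, so the same description holds on $\Sigma/\tau$. Grove and Ziller proved that a closed cohomogeneity one manifold whose singular orbits have codimension two has an invariant metric of nonnegative curvature \cite[Theorem E]{GZ00}. Lifting such a metric from $\Sigma/\tau$, we obtain an $\Or(3)$ invariant metric $g$ on $\partial W$ with $\sec\geq0$.

The fixed points of $\SO(3)$ on $W$ are those of $\tau$. Near each of them $z$ is an equivariant chart, and the metric $|dz|^2/(1+|z|^2)^2$ is invariant and positively curved. An invariant partition of unity gives an $\Or(3)$ invariant metric $h$ on $W$ which has this form near the fixed points and equals $g+ds^2$ on an invariant collar. By Lemma~\ref{cheeger}, $h_t$ has positive scalar curvature for large $t$. It is $\tau$ invariant because $\tau$ commutes with $\SO(3)$. On the collar it equals $g_t+ds^2$, and $g_t$ has $\sec\geq0$ by O'Neill's formula.
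\end{proof}

\section{Diffeomorphism Types}\label{types}

\begin{lem}\label{count}
Every manifold $M$ as in Theorem~\ref{main} is diffeomorphic to the boundary quotients of fillings with infinitely many different values of $\nu$.
\end{lem}

\begin{proof}
By Lemmas~\ref{discs} and \ref{brieskorn}, as $r$ runs over the positive integers, each entry of the following table is a sequence of fillings for which $\nu$ is strictly increasing and has the stated residue.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\nu\bmod16&\text{trivial action on }\pi_2&\text{nontrivial action on }\pi_2\\ \hline
0&W_-(8r)&W(16r)\\
2&W_+(8r)&W(16r+2)\\
4&W_-(8r+1)&W(16r+4)\\
6&W_+(8r+1)&W(16r+6)\\
8&W_-(8r+3)&W(16r+8)
\end{array}
\]
Take the column which matches the action of $\pi_1(M)$ on $\pi_2(M)$. For each of its five entries, consider the set of diffeomorphism types of the boundary quotients. No two of the residues $0,2,4,6,8$ agree up to sign modulo $16$, so these nonempty sets are pairwise disjoint by Proposition~\ref{glue}(1). By Theorem~\ref{su} they lie in a set with five elements, one of which is the type of $M$. Thus each set has exactly one element, and one of them consists of the type of $M$.
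\end{proof}

\section{Components of the moduli spaces}\label{moduli}

Let $\Pi(M)$ be the set of $\Diff(M)$ orbits of path components of $\Rscal(M)$, with the discrete topology. The next lemma transfers information from $\Pi(M)$ to the moduli spaces. The conformal argument is standard (compare \cite{AkB02}), and connected components of such moduli spaces were considered earlier in \cite{BGA20}.

\begin{lem}\label{transfer}
Let $M^5$ be closed with finite fundamental group. There are continuous maps $\Msec(M)\to\Pi(M)$ and $\Mric(M)\to\Pi(M)$, and the image of each contains the class of every metric with $\sec\geq0$ and $\scal>0$.
\end{lem}

\begin{proof}
Suppose $g$ has $\sec\geq0$ or $\mathrm{Ric}>0$. Since $M$ admits no flat metric, $\scal_g$ is nonnegative and not identically zero. The conformal Laplacian $L_g=\frac{16}{3}d^*d+\scal_g$ therefore has positive first eigenvalue. Consequently the set of functions $u>0$ with $L_gu>0$ is nonempty, since it contains a first eigenfunction. This set is convex, and $u^{4/3}g$ has scalar curvature $u^{-7/3}L_gu$. So the metrics $u^{4/3}g$ all lie in one path component of $\Rscal(M)$. Denote its class in $\Pi(M)$ by $\kappa(g)$.

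For a fixed $u$ in this set, $u^{4/3}g'$ has positive scalar curvature for all $g'$ in a convex neighborhood of $g$ in the space of all metrics. Hence $\kappa$ is locally constant. It is $\Diff(M)$ invariant, so it descends to continuous maps on both moduli spaces.

If $g$ has $\sec\geq0$ and $\scal>0$, taking $u=1$ shows that $\kappa(g)$ is the class of $g$. B\"ohm and Wilking proved that on a closed manifold with finite fundamental group, the Ricci flow starting at a metric with $\sec\geq0$ has $\mathrm{Ric}>0$ for small positive times \cite[Theorem A]{BW07}. So $g$ is a limit of metrics with $\mathrm{Ric}>0$, and $\kappa$ takes the value $\kappa(g)$ on those close to $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{count} provides fillings $W_1,W_2,\dots$ with pairwise distinct values of $\nu$, whose boundary quotients $(M_j,g_j)$ are diffeomorphic to $M$. Pull each $g_j$ back to $M$. If the pullbacks of $g_j$ and $g_k$ had the same class in $\Pi(M)$, there would be a diffeomorphism $\phi:M_j\to M_k$ and a path in $\Rscal(M_j)$ from $g_j$ to $\phi^*g_k$. Proposition~\ref{glue}(2) would then force $j=k$. So these metrics, which have $\sec\geq0$ and $\scal>0$, represent infinitely many elements of $\Pi(M)$. By Lemma~\ref{transfer}, both $\Msec(M)$ and $\Mric(M)$ map continuously onto infinite discrete sets. Each therefore has infinitely many connected components.
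\end{proof}

\end{document}
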